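\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\fr}{\mathfrak}
\newcommand{\Cl}{C\!\ell}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Cort\'es' Theorem on\\[0.5em]
Homogeneous Quaternionic Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a pseudo-Euclidean vector space with a Euclidean
$3$-dimensional subspace and let $W$ be a $\Cl^0(V)$-module. Cort\'es
associated a homogeneous space $M$ to every ${\fr{spin}}(V)$-equivariant
map $\Pi:\wedge^2W\to V$. He proved that $M$ is quaternionic, and
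quaternionic pseudo-K\"ahler if $\Pi$ is nondegenerate. We give a short,
self-contained proof in full generality. The nondegenerate case follows
from one identity for three left-invariant $1$-forms. The general case
follows by extending $\Pi$ to a nondegenerate map on $W\oplus W^*$, which
makes $M$ locally a quaternionic submanifold of a quaternionic
pseudo-K\"ahler manifold.
\end{abstract}

\section*{Introduction}

We first fix the geometric terminology. An almost quaternionic structure
on a manifold $M$ is a rank $3$ subbundle $Q\subset{\rm End}(TM)$, locally
spanned by almost complex structures $J_1,J_2,J_3$ with $J_1J_2=J_3$. A
torsionfree connection preserving $Q$ is called a quaternionic connection.
If there is one, then $Q$ is a {\bf quaternionic structure}. If $Q$
consists of skew symmetric endomorphisms for a pseudo-Riemannian metric $g$
whose Levi-Civita connection $\nabla^g$ preserves $Q$, then $(M,Q,g)$ is a
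{\bf quaternionic pseudo-K\"ahler manifold}. In dimension $4$ one requires
in addition that $Q$ annihilate the Weyl tensor (for a quaternionic
manifold) or the curvature tensor (for a quaternionic pseudo-K\"ahler
manifold).

Next we recall the earlier work. The first nonsymmetric homogeneous
quaternionic K\"ahler manifolds were solvable Lie groups found by
Alekseevsky \cite{A}. His list was completed in \cite{dW-VP} and \cite{C1}.
Cort\'es \cite{C2} then obtained all the nonsymmetric ones, together with
indefinite and nonmetric analogues, from the extended Poincar\'e algebras
of \cite{A-C}. His construction has since been used to produce
$3$-$(\alpha,\delta)$-Sasaki manifolds \cite{A-D-S} and further Einstein
manifolds \cite{A-L}.

The data of the construction are a pseudo-Euclidean vector space $V$, a
module $W$ over the even Clifford algebra $\Cl^0(V)$, both of finite
dimension, and a ${\fr{spin}}(V)$-equivariant linear map
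$\Pi:\wedge^2W\to V$. They define a Lie algebra
\[ {\fr g}={\fr g}(\Pi)=\R D+{\fr o}(V)+V+W \]
as follows. The subalgebra ${\fr o}(V)\cong{\fr{spin}}(V)$ commutes with
$D$ and acts naturally on $V$ and $W$, and for $x\in V$, $s,t\in W$
\[ [D,x]=x,\qquad [D,s]=\tfrac12 s,\qquad [V,V+W]=0,\qquad [s,t]=\Pi(s,t). \]
The map $\Pi$ is called {\bf nondegenerate} if $\Pi(s,\cdot)=0$ implies
$s=0$. Let $G$ be a connected Lie group with Lie algebra $\fr g$ (in
\cite{C2} it is the adjoint group). Given a Euclidean $3$-dimensional
subspace $E\subset V$, let $K\subset G$ be the connected subgroup with Lie
algebra ${\fr k}={\fr o}(E)\oplus{\fr o}(E^\perp)$. We prove the main
theorem of \cite{C2}:

\bigskip\noindent{\bf Theorem A} (Cort\'es) {\it For all $V$, $E$, $W$ and
$\Pi$ as above, the homogeneous space $M=G/K$ has the following properties.
\begin{enumerate}
\item[1)] $M$ carries a $G$-invariant quaternionic structure $Q$, which
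admits a $G$-invariant quaternionic connection.
\item[2)] If $\Pi$ is nondegenerate, then $M$ carries a $G$-invariant
metric $g$ for which $(M,Q,g)$ is a quaternionic pseudo-K\"ahler manifold.
\end{enumerate}}

\medskip
The original proof embeds the part of $M$ belonging to $W=0$ into a
symmetric space, extends the structure from there, and determines all
Nomizu operators of $g$ from the Koszul formula. For degenerate $\Pi$ it
splits off $\ker\Pi$, defines a connection by a further list of formulas,
and checks case by case that this connection is invariant and quaternionic.

We need none of these steps. Our only computation in $\fr g$ shows that
three linear forms $\theta_\alpha\in{\fr g}^*$ satisfy
\[ d\theta_\alpha+\theta_\beta\wedge\theta_\gamma=g(J_\alpha\,\cdot\,,\cdot\,) \]
for every cyclic permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$.
Differentiating this identity gives 2). Part 1) then follows from 2),
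because every $\Pi$ is the restriction of a nondegenerate map.

Several ingredients are known. The tensors $Q$, $g$ and the form $b$ below
are those of \cite{C2}. Formula (\ref{bEqu}) appears in
\cite[Thm.~1]{A-L}, where it is derived from the properties of $b$ proved
in \cite{C2}; we prove it first and deduce from it the properties we need.
Lemma~\ref{critLemma} is the quaternionic form of Hitchin's lemma \cite{H},
see \cite{Sw} and \cite[Lemma~3.1]{Al}. Lemma~\ref{subLemma} goes back to
Gray \cite{G}, see also \cite[Prop.~2.12]{I-M-O-P}. We include proofs of
all of these, valid in every signature.

Recognizing a quaternionic K\"ahler metric by its ${\rm Sp}(1)$-curvature
is a familiar method, see e.g.\ \cite{F-S}. The closest earlier work is
\cite{A-D-S}, which concerns the positive definite case. There the
$3$-$(\alpha,\delta)$-Sasaki equations play the role of the identity above,
and the base of such a structure is shown to be quaternionic K\"ahler by
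means of a connection with parallel skew torsion. Our contribution is the
direct derivation of 2) in all signatures and the reduction of 1) to 2).

Section \ref{algSec} contains the two algebraic facts about $\Pi$ that we
use. In section \ref{geomSec} we define $Q$ and $g$, establish the identity
and prove Theorem~A.

\section{The algebraic data}\label{algSec}

\subsection{Notation}
The Clifford relation is $xy+yx=-2\la x,y\ra$ for $x,y\in V$. An element
$A\in{\fr{spin}}(V)\subset\Cl^0(V)$ acts on $V$ by $x\mapsto[A,x]$, and
this identifies ${\fr{spin}}(V)$ with ${\fr o}(V)$. For $x\in V$ put
$\Pi_x(s,t):=\la x,\Pi(s,t)\ra$. The equivariance of $\Pi$ then reads
\begin{equation}\label{equivEqu}
\Pi_x(As,t)+\Pi_x(s,At)=-\Pi_{[A,x]}(s,t),\qquad A\in{\fr{spin}}(V).
\end{equation}

Let $(e_1,e_2,e_3)$ be an orthonormal basis of $E$, and put $E':=E^\perp$
and $\Pi_\alpha:=\Pi_{e_\alpha}$. Throughout, $(\alpha,\beta,\gamma)$ is a
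cyclic permutation of $(1,2,3)$. The elements
\[ J_\alpha:=e_\beta e_\gamma,\qquad \ve:=e_1e_2e_3 \]
of the Clifford algebra satisfy
\[ J_\alpha^2=-1,\qquad J_\alpha J_\beta=J_\gamma,\qquad \ve^2=1,\qquad
\ve e_\alpha=-J_\alpha . \]
Thus $\Ha:=\Cl^0(E)={\rm span}\{1,J_1,J_2,J_3\}$ is the quaternion algebra
and $W$ is a left $\Ha$-module. The group
$\tilde K_0:={\rm Spin}(E)\cdot{\rm Spin}_0(E')$ commutes with $\ve$. Its
first factor consists of the unit quaternions, and its second factor
commutes with $\Ha$.

\subsection{The symmetric form $b$}

\begin{prop}\label{bProp}
The bilinear form $b(s,t):=\Pi_1(J_1s,t)$ on $W$ is symmetric, and
\begin{equation}\label{bEqu}
\Pi_x(s,t)=b(\ve xs,t)\qquad\mbox{for all }x\in V.
\end{equation}
\end{prop}

\begin{pf}
Since $[J_1,e_1]=0$, equation (\ref{equivEqu}) gives
$b(s,t)=-\Pi_1(s,J_1t)=b(t,s)$.

Since $J_1\ve=-e_1$, equation (\ref{bEqu}) says that
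$\Pi_x(s,t)=-\Pi_1(e_1xs,t)$. This is clear for $x=e_1$. By linearity it
remains to treat $x\perp e_1$ with $\la x,x\ra=\pm1$. For $A:=e_1x$ we have
\[ [A,e_1]=2x,\qquad [A,x]=\mp2e_1,\qquad A^2=\mp1 . \]
Let $L$ and $R$ be the operators on bilinear forms which apply $A$ to the
first and to the second argument respectively. They commute and $L^2=R^2$,
so $(L-R)(L+R)=0$. By (\ref{equivEqu}),
\[ (L+R)\Pi_x=\pm2\Pi_1,\qquad (L+R)\Pi_1=-2\Pi_x . \]
Applying $L-R$ to the first equation gives $L\Pi_1=R\Pi_1$. The second then
becomes $\Pi_x=-L\Pi_1$, as required.
\end{pf}

\begin{cor}\label{bCor}
The form $b$ is $\tilde K_0$-invariant and $\Pi_\alpha(s,t)=-b(J_\alpha s,t)$.
If $\Pi$ is nondegenerate, then so is $b$.
\end{cor}

\begin{pf}
As $\tilde K_0$ is connected, $\Pi_{kxk^{-1}}(ks,kt)=\Pi_x(s,t)$ for
$k\in\tilde K_0$. By (\ref{bEqu}) this means $b(k\ve xs,kt)=b(\ve xs,t)$.
Taking $x=e_1$ proves the invariance, since $\ve e_1$ is invertible. The
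formula for $\Pi_\alpha$ is (\ref{bEqu}) with $x=e_\alpha$. Finally,
$b(\cdot,t)=0$ implies $\Pi(\cdot,t)=0$ by (\ref{bEqu}).
\end{pf}

\subsection{Nondegenerate extensions}

\begin{prop}\label{extProp}
There exist a $\Cl^0(V)$-module $\hat W\supset W$ and a nondegenerate
${\fr{spin}}(V)$-equivariant map $\hat\Pi:\wedge^2\hat W\to V$ which
restricts to $\Pi$.
\end{prop}

\begin{pf}
Let $a\mapsto a^{\rm t}$ be the antiautomorphism of $\Cl(V)$ which is the
identity on $V$. It acts as $-1$ on ${\fr{spin}}(V)$. Make $W^*$ a
$\Cl^0(V)$-module by $(a\lambda)(s):=\lambda(\ve a^{\rm t}\ve s)$, and
define $B:W\times W^*\to V$ by
\[ \la x,B(s,\lambda)\ra:=\lambda(\ve xs). \]
This pairing is equivariant, because for $A\in{\fr{spin}}(V)$
\[ \la x,B(As,\lambda)+B(s,A\lambda)\ra=\lambda(\ve xAs-\ve Axs)
=-\la[A,x],B(s,\lambda)\ra . \]
It is nondegenerate in both arguments, because $\ve e_1$ is invertible. On
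$\hat W:=W\oplus W^*$ put
\[ \hat\Pi(s+\lambda,t+\mu):=\Pi(s,t)+B(s,\mu)-B(t,\lambda). \]
If $\hat\Pi(s+\lambda,\cdot)=0$, then evaluation on $W^*$ gives $s=0$, and
evaluation on $W$ then gives $\lambda=0$.
\end{pf}

\section{The quaternionic manifold $M=G/K$}\label{geomSec}

\subsection{The invariant tensors $Q$ and $g$}\label{tensorSec}
The subgroup $K$ is closed. Indeed, it is the identity component of the
group of all $a\in G$ such that ${\rm Ad}_a$ fixes $D$ and maps $E$
isometrically onto itself.

Write a general element of $\fr g$ as $\xi=\tau D+A+u+s$ with
$A\in{\fr o}(V)$, $u\in V$ and $s\in W$. The equations
\begin{equation}\label{coordEqu}
\tau=v_0,\qquad u=\sum_{\alpha=1}^3v_\alpha e_\alpha+c_0,\qquad
Ae_\alpha=r_\gamma e_\beta-r_\beta e_\gamma-c_\alpha
\end{equation}
define real linear forms $v_0,v_\alpha,r_\alpha$ and $E'$-valued linear
forms $c_0,c_\alpha$ on $\fr g$. With $J_0:=1$, the map
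\[ \pi:{\fr g}\to{\fr m}:=\Ha\oplus(\Ha\otimes E')\oplus W,\qquad
\pi(\xi)=\Big(\sum_{i=0}^3v_iJ_i,\ \sum_{i=0}^3J_i\otimes c_i,\ s\Big), \]
is onto and has kernel $\fr k$. It identifies $T_{eK}M$ with the left
$\Ha$-module $\fr m$. On $\fr m$ we define
\[ Q_0:={\rm span}\{J_1,J_2,J_3\},\qquad
g_0:=\sum_{i=0}^3\big(v_i^2-\la c_i,c_i\ra\big)-b(s,s), \]
where the $J_\alpha$ act by left multiplication and we regard the quadratic
form $g_0$ as a symmetric bilinear form.

The adjoint action of $K$ is the natural action of $\tilde K_0$ on $\fr g$.
The identification $E\to{\rm Im}\,\Ha$, $e_\alpha\mapsto J_\alpha$, is the
equivariant map $x\mapsto-\ve x$. Therefore $k\in{\rm Spin}(E)$ acts on
$\fr m$ by conjugation on both copies of $\Ha$ and by left multiplication
on $W$. Hence it conjugates $J\in Q_0$ into $kJk^{-1}\in Q_0$. The group
${\rm Spin}_0(E')$ acts only on $E'$ and on $W$, and commutes with $Q_0$.
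Both groups preserve $g_0$, by Cor.~\ref{bCor}.

So $Q_0$ and $g_0$ extend to a $G$-invariant almost quaternionic structure
$Q$ and a $G$-invariant symmetric tensor field $g$ on $M$. By
Cor.~\ref{bCor}, $g$ is a pseudo-Riemannian metric if $\Pi$ is
nondegenerate.

\subsection{The structure equation}
We regard forms on $\fr g$ as left-invariant forms on $G$, so that
$d\lambda(\xi,\tilde\xi)=-\lambda([\xi,\tilde\xi])$ for
$\lambda\in{\fr g}^*$. Our conventions are
\[ \lambda\wedge\mu=\lambda\otimes\mu-\mu\otimes\lambda,\qquad
\la c_i\wedge c_j\ra(\xi,\tilde\xi)=\la c_i(\xi),c_j(\tilde\xi)\ra-
\la c_i(\tilde\xi),c_j(\xi)\ra . \]
We also write $\Pi_\alpha$ for the $2$-form
$(\xi,\tilde\xi)\mapsto\Pi_\alpha(s,\tilde s)$ on $\fr g$. The quaternion
relations and Cor.~\ref{bCor} show that
$\omega_\alpha:=g_0(J_\alpha\pi\,\cdot\,,\pi\,\cdot\,)$ is given by
\begin{equation}\label{omegaEqu}
\omega_\alpha=v_0\wedge v_\alpha+v_\beta\wedge v_\gamma
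-\la c_0\wedge c_\alpha\ra-\la c_\beta\wedge c_\gamma\ra+\Pi_\alpha .
\end{equation}
In particular, $Q$ consists of $g$-skew symmetric endomorphisms.

\begin{prop}\label{strProp}
The $1$-forms $\theta_\alpha:=r_\alpha-v_\alpha$ satisfy
\begin{equation}\label{strEqu}
d\theta_\alpha+\theta_\beta\wedge\theta_\gamma=\omega_\alpha .
\end{equation}
\end{prop}

\begin{pf}
The bracket $[\xi,\tilde\xi]$ has ${\fr o}(V)$-component $[A,\tilde A]$ and
$V$-component
$\tau\tilde u-\tilde\tau u+A\tilde u-\tilde Au+\Pi(s,\tilde s)$. Since
$r_\alpha=\la Ae_\beta,e_\gamma\ra$ and $A,\tilde A$ are skew symmetric,
\begin{align*}
r_\alpha([\xi,\tilde\xi])&=\la Ae_\beta,\tilde Ae_\gamma\ra-
\la\tilde Ae_\beta,Ae_\gamma\ra,\\
v_\alpha([\xi,\tilde\xi])&=(v_0\wedge v_\alpha)(\xi,\tilde\xi)
-\la Ae_\alpha,\tilde u\ra+\la\tilde Ae_\alpha,u\ra+\Pi_\alpha(s,\tilde s).
\end{align*}
Substituting (\ref{coordEqu}) gives the first two of the following
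equations, and the third is the definition of the $\theta_\alpha$:
\begin{align*}
dr_\alpha&=-r_\beta\wedge r_\gamma-\la c_\beta\wedge c_\gamma\ra,\\
-dv_\alpha&=v_0\wedge v_\alpha+r_\beta\wedge v_\gamma+v_\beta\wedge r_\gamma
-\la c_0\wedge c_\alpha\ra+\Pi_\alpha,\\
\theta_\beta\wedge\theta_\gamma&=r_\beta\wedge r_\gamma-r_\beta\wedge v_\gamma
-v_\beta\wedge r_\gamma+v_\beta\wedge v_\gamma .
\end{align*}
The sum of the right-hand sides is (\ref{omegaEqu}).
\end{pf}

\subsection{Two lemmas on quaternionic structures}
The two standard facts in this subsection hold on arbitrary manifolds.

\begin{lemma}\label{critLemma}
Let $J_1,J_2,J_3=J_1J_2$ be skew symmetric almost complex structures on a
pseudo-Riemannian manifold $(U,g)$, and put
$\omega_\alpha=g(J_\alpha\,\cdot\,,\cdot\,)$. If there are $1$-forms
$\theta_\alpha$ with
\begin{equation}\label{BianchiEqu}
d\omega_\alpha=\theta_\gamma\wedge\omega_\beta-\theta_\beta\wedge\omega_\gamma ,
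\end{equation}
then
$\nabla^gJ_\alpha=\theta_\gamma\otimes J_\beta-\theta_\beta\otimes J_\gamma$.
\end{lemma}

\begin{pf}
The metric connection
$\nabla:=\nabla^g-\frac12\sum_\alpha\theta_\alpha\otimes J_\alpha$
satisfies
\[ \nabla J_\alpha=\nabla^gJ_\alpha-\theta_\gamma\otimes J_\beta
+\theta_\beta\otimes J_\gamma . \]
By cyclic symmetry it suffices to prove $\nabla J_1=0$. Since $d\omega_\alpha$
is the cyclic sum of $\nabla^g\omega_\alpha$, equation (\ref{BianchiEqu})
says that
\begin{equation}\label{cyclEqu}
g((\nabla_XJ)Y,Z)-g((\nabla_YJ)X,Z)+g((\nabla_ZJ)X,Y)=0
\end{equation}
for $J=J_1,J_2,J_3$. After complexification it also holds for
\[ J=N:=J_2-iJ_3=J_2(1+iJ_1). \]

Let $T^\pm$ be the $\pm i$-eigenbundles of $J_1$. They are isotropic. The
operator $N$ vanishes on $T^+$ and maps $T^-$ onto $T^+$, while $J_1+i$
vanishes on $T^-$ and equals $2i$ on $T^+$. Put
\[ S(X,Y,Z):=g(\nabla_XY,Z) \]
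for arbitrary $X$ and sections $Y,Z$ of $T^+$. As $g(Y,Z)=0$, this is a
tensor, skew symmetric in $Y$ and $Z$. For a section $Y$ of $T^+$ we
differentiate $J_1Y=iY$ and $NY=0$ and obtain, for arbitrary $X$ and $Z$,
\begin{equation}\label{SEqu}
g((\nabla_XJ_1)Y,Z)=S(X,Y,(J_1+i)Z),\qquad g((\nabla_XN)Y,Z)=S(X,Y,NZ).
\end{equation}

Now take $X,Y\in T^+$ and $Z\in T^-$ in (\ref{cyclEqu}). For $J=J_1$ and
$J=N$ we get, respectively,
\[ S(Z,X,Y)=0\qquad\mbox{and}\qquad S(X,Y,NZ)=S(Y,X,NZ). \]
By the first equation, $S$ vanishes if its first argument lies in $T^-$. By
the second, the restriction of $S$ to $T^+$ is symmetric in the first two
arguments. It is also skew symmetric in the last two, so it vanishes. Thus
$S=0$. By (\ref{SEqu}), $\nabla_XJ_1$ vanishes on $T^+$ for all $X$, and by
complex conjugation also on $T^-$.
\end{pf}

\begin{lemma}\label{subLemma}
Let $\hat\nabla$ be a quaternionic connection on $(\hat M,\hat Q)$ and let
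$P$ be an immersed submanifold with $\hat Q$-invariant tangent spaces. Then
$\hat\nabla$ restricts to a quaternionic connection for the induced
structure on $P$.
\end{lemma}

\begin{pf}
For $X,Y$ tangent to $P$, let $h(X,Y)$ be the class of $\hat\nabla_XY$
modulo $TP$. It is symmetric, because $\hat\nabla$ is torsionfree. If $J$ is
a section of $\hat Q$, then $(\hat\nabla_XJ)Y$ is tangent to $P$, so
$h(X,JY)=Jh(X,Y)$. By symmetry the same holds in the first argument. Hence
\[ J_1J_2h(X,Y)=h(J_1X,J_2Y)=J_2J_1h(X,Y), \]
which forces $h=0$. So $\hat\nabla$ restricts to $P$, and the restriction
is torsionfree and preserves $\hat Q|_{TP}$.
\end{pf}

\subsection{The main theorem}

\begin{pf}[Proof of Theorem A]
Suppose first that $\Pi$ is nondegenerate. Let $\sigma:U\to G$ be a local
section of $G\to M$. For $m\in U$, the isomorphism
\[ T_mM\to{\fr m},\qquad X\mapsto\pi\big(\sigma(m)^{-1}d\sigma(X)\big), \]
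is the differential of the action of $\sigma(m)^{-1}$. So it carries $Q$ to
$Q_0$ and $g$ to $g_0$. In this way we obtain a local basis $(J_\alpha)$ of
$Q$ with $g(J_\alpha\,\cdot\,,\cdot\,)=\sigma^*\omega_\alpha$. The exterior
derivative of (\ref{strEqu}) is
\[ d\omega_\alpha=d\theta_\beta\wedge\theta_\gamma-\theta_\beta\wedge d\theta_\gamma
=\theta_\gamma\wedge\omega_\beta-\theta_\beta\wedge\omega_\gamma . \]
Pulling back by $\sigma$ and applying Lemma~\ref{critLemma}, we see that
$\nabla^g$ preserves $Q$. This proves 2) if $\dim M>4$.

If $\dim M=4$, then $E'=0$ and $W=0$. The subgroup with Lie algebra $\R D+E$
has an open orbit, and on this subgroup $dv_0=0$ and
$dv_\alpha=-v_0\wedge v_\alpha$. So locally $v_0=d\rho$,
$v_\alpha=e^{-\rho}dx_\alpha$ and $g=d\rho^2+e^{-2\rho}\sum dx_\alpha^2$.
This metric has constant curvature. Its Weyl tensor therefore vanishes and
its curvature tensor is annihilated by $Q$, which are the additional
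conditions in dimension $4$. This completes the proof of 2).

Now let $\Pi$ be arbitrary and choose $\hat\Pi$ as in Prop.~\ref{extProp}.
Then $\fr g$ is a subalgebra of $\hat{\fr g}={\fr g}(\hat\Pi)$, and $\fr m$
is an $\Ha$-submodule of the corresponding module $\hat{\fr m}$. By 2), the
homogeneous space $(\hat M=\hat G/\hat K,\hat Q)$ associated to $\hat\Pi$
has a $\hat G$-invariant quaternionic connection.

Assume for the moment that $G$ is simply connected. The inclusion
${\fr g}\subset\hat{\fr g}$ integrates to a homomorphism $G\to\hat G$ which
maps $K$ into $\hat K$. It induces a $G$-equivariant map $M\to\hat M$ whose
differential at $eK$ is the inclusion ${\fr m}\subset\hat{\fr m}$. By
equivariance, this map is an immersion with $\hat Q$-invariant tangent
spaces, and the induced structure is $Q$. Lemma~\ref{subLemma} now gives a
$G$-invariant quaternionic connection on $(M,Q)$.

In general $G=G_1/Z$, where $G_1$ is simply connected and $Z$ is discrete
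and central. Then $M$ is the quotient by $Z$ of the homogeneous space
associated to $G_1$, and the $G_1$-invariant connection just constructed
descends to $M$. This proves 1).
\end{pf}

\noindent{\bf Remark:} By Lemma~\ref{critLemma}, the $\sigma^*\theta_\alpha$
are the connection forms of $\nabla^g$ on $Q$, so (\ref{strEqu}) is the
curvature of $Q$. In the Riemannian case, comparison with
\cite[Lemma~3.2]{Al} gives $Ric=-(n+2)g$, where $\dim M=4n$. For
irreducible $W$ this agrees with the Einstein constant computed from Nomizu
operators in \cite{A-L}.

\end{document}
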